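\documentclass[12pt]{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\np}{\mathcal I}
\newcommand{\perfd}{\mathrm{perfd}}
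\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\ppt}{ppt}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Perfectoid Purity Beyond the Plus-Pure Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a strongly $F$-regular ring, $F$-purity and strong $F$-regularity of pairs have the same threshold. We show that the mixed characteristic analog is false for every prime $p$, already on the ordinary double point $xy=zw$. This answers a question of Cai, Fayolle, Ma, Schwede, Smirnov, Tucker and Waldron. For an isolated Gorenstein toric threefold singularity over the Witt vectors, the perfectoid pure and plus-pure thresholds agree for all ideals if and only if the singularity is $\Q$-factorial. They also agree on isolated Gorenstein cyclic quotients of odd relative dimension, wild ones included, while for a discriminant on a quotient of relative dimension $p-1$ they are $\frac12+\frac1p$ and $\frac12$. Consequently the perfectoid signature of a pair can vanish before the perfectoid pure threshold, and limits of BCM-regular pairs do not satisfy adjunction.
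\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a klt variety, the log canonical pairs $(X,\fa^t)$ are exactly the limits of klt pairs, so a single threshold records where both conditions end. The same holds in characteristic $p$: on a strongly $F$-regular ring, the $F$-pure threshold is the exponent at which strong $F$-regularity is lost \cite{TW}, and hence the first zero of the $F$-signature of the pair \cite{BST}. This is why these thresholds can be studied with multiplier ideals and test ideals.

Mixed characteristic has an analog of each condition. BCM-regularity \cite{MS} corresponds to strong $F$-regularity, and is defined with algebras over the absolute integral closure $R^+$. Perfectoid purity \cite{BMP} corresponds to $F$-purity, and allows arbitrary perfectoid algebras. Cai, Fayolle, Ma, Schwede, Smirnov, Tucker and Waldron \cite{CFM} extended perfectoid purity to pairs, and attached a threshold $\ppt(\fa;B)$ to an ideal $\fa$ and a perfectoid $R$-algebra $B$. This gives two invariants,
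\[
\ppt^+(\fa):=\ppt(\fa;\widehat{R^+})\ \le\ \ppt(\fa):=\sup_B\,\ppt(\fa;B),
\]
the \emph{plus-pure threshold} (see \cite{CPQ,BJP,Yam}) and the \emph{perfectoid pure threshold} (see also \cite{Yos,TY}).

In \cite[\S7.2]{CFM} it is asked whether $\ppt(\fa;B)=\ppt(\fa)$ as soon as $R\to B$ is pure, which would make the two invariants equal on BCM-regular rings. That paper proves this for $F$-finite rings of characteristic $p$, and for $B=\widehat{R^+}$ when $R$ is complete and regular. We show that the answer is negative for very mild singularities, and we determine exactly when equality holds for isolated Gorenstein toric threefolds.

\subsection{Main results}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $W=W(k)$. The toric rings $W\ps P$ below are Gorenstein with strongly $F$-regular special fiber. They are therefore BCM-regular, and pure in $\widehat{R^+}$.

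\begin{mainthm}[Corollary~\ref{cor.NonQFactorial}, Theorem~\ref{thm.Odd}]\label{A}
Let $R=W\ps P$, where $P$ is the monoid of an isolated Gorenstein toric singularity of dimension three. Then $\ppt^+(\fa)=\ppt(\fa)$ for all nonzero proper ideals $\fa$ if and only if the singularity is $\Q$-factorial.
\end{mainthm}

There is no condition on $p$ in either direction. For instance, let $p$ be odd, let $R=W\ps{x,y,z,w}/(xy-zw)$, and put
\[
f=p^{p(p-3)}\Big((x+p^2)(y+p^2)(z+p^2)^{p-1}(w+p^2)^{p-1}\Big)^{p-1}.
\]
Then
\[
\ppt^+(f)\le\frac1{p(p-1)}<\frac1{p(p-1)}\cdot\frac{5p-6}{5p-7}\le\ppt(f).
\]

In other dimensions $\Q$-factoriality is not the deciding property.

\begin{mainthm}[Theorem~\ref{thm.Odd}, Example~\ref{ex.Toric}]\label{B}
Let $R=W\ps{x_1,\dots,x_n}^{\mu_r}$, where $n\ge2$ and the weights are units of $\Z/r$ with sum zero.
\begin{enumerate}
\item If $n$ is odd, then $\ppt(\fa;B)=\ppt^+(\fa)=\ppt(\fa)$ for every nonzero proper ideal $\fa$ and every perfectoid big Cohen--Macaulay $R^+$-algebra $B$.
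\item If $n=2$ and $r\ge3$ is a power of $p$, then $\ppt^+(f)<\ppt(f)$ for some $f\in R$.
\end{enumerate}
\end{mainthm}

The smallest instance of (b) has $p=3$ and $R=W\ps{u,v,w}/(uv-w^3)$. There $g=(u+9)(v+9)$ satisfies $\ppt^+(g)\le1/3<11/24\le\ppt(g)$. In the next family we compute both thresholds, and the perfectoid pure one is as large as the log canonical threshold permits.

\begin{mainthm}[Theorem~\ref{thm.Disc}]\label{C}
Let $p$ be odd and $R=W\ps{x_1,\dots,x_{p-1}}^{\mu_p}$, where $x_i$ has weight $i$. The discriminant $f\in R$ of $T^p-x_1T^{p-1}+\dots+x_{p-1}T-1$ satisfies
\[
\ppt^+(f)=\frac12,\qquad \ppt(f)=\lct(f)=\frac12+\frac1p .
\]
\end{mainthm}

Three more statements that hold in characteristic $p$ fail as a result.

\begin{mainthm}[Corollary~\ref{cor.Consequences}]\label{D}
Each of the following occurs for every prime $p$.
\begin{enumerate}
\item On a BCM-regular hypersurface $R$, the pair $(R,t\Div f)$ is perfectoid pure with perfectoid signature zero for all rational $t$ in an open interval.
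\item On a regular ring, $(1-\varepsilon)(D+\Delta)$ is a BCM-regular boundary for all rational $0<\varepsilon<1$ and $D$ is BCM-regular, but $(D,(1-\varepsilon)\Delta|_D)$ is not BCM-regular for small $\varepsilon$.
\item A perfectoid pure pair ceases to be perfectoid pure on the cyclic cover attached to a divisor class of $p$-power order.
\end{enumerate}
\end{mainthm}

Part (b) does not mention perfectoid purity, so changing that definition cannot remove the problem. No class of pairs can both satisfy adjunction and consist, on BCM-regular rings, of the limits of BCM-regular pairs.

In Theorem~\ref{A}, the ring $R[1/f]$ of the counterexample has just one singular point. When $p$ divides $f$, such a point is necessary.

\begin{mainthm}[Theorem~\ref{thm.Regular}]\label{E}
Let $R$ be a complete Noetherian local domain of mixed characteristic with perfect residue field. Let $\fa$ be a nonzero proper ideal such that $\Spec R\setminus V(\fa)$ is a regular $\Q$-scheme. If $\ppt(\fa)>0$, then $\ppt(\fa;B)=\ppt^+(\fa)=\ppt(\fa)$ for every perfectoid big Cohen--Macaulay $R^+$-algebra $B$.
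\end{mainthm}

\subsection{On the proofs}

\subsubsection*{Producing a gap}
We glue two copies of the perfectoid toric cover of $R$ along their toric boundaries, twisting the gluing by roots of unity. A product of roots of boundary monomials then differs by a root of unity $\zeta$ on the two sheets. Subtracting one sheet from the other detects this product to first order in $\lambda=\zeta-1$, whereas it is non-pure in $R^+$. Next we add $p^2$ to each boundary monomial, which moves the divisor off the vertex of the generic fiber. Modulo the non-pure ideal, this changes the product only to order $\lambda^2$. The first order term survives, and it is measured by evaluation at the vertex. So it still survives after multiplication by a small power of the new equation.

\subsubsection*{Excluding a gap}
For a cyclic quotient we write down a perfectoid algebra that computes $\ppt$, and compare it with an algebra over the regular cover. The obstruction to injectivity on top local cohomology is the Tate cohomology group $\widehat H^{-n}(\Z/r,\Z_p)$, which is zero for odd $n$.

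All our toric results fit one pattern: a gap appears only when $H^{n-1}(L,\Q_p/\Z_p)\ne0$, where $L$ is the link of the corresponding complex singularity of dimension $n$. The proofs do not use this, and we do not establish it as a general criterion. The mod $p$ topology of the generic fiber also enters the work of Ishizuka--Waldron--Yoshikawa on crepant morphisms of relative surfaces \cite{IWY}.

\section{Preliminaries}

Throughout, $(R,\m)$ is a complete Noetherian local domain of mixed characteristic $(0,p)$, and $\widehat{R^+}$ is the $p$-adic completion of $R^+$. We abbreviate big Cohen--Macaulay to BCM. Let $\cO$ be the $p$-adic completion of $W[\mu_{p^\infty}]$, with maximal ideal $\m_\cO$ and valuation $v$ normalized by $v(p)=1$. Fix $\varpi\in\cO$ with $v(\varpi)=1/p$.

\subsection{Perfectoid rings}

\begin{proposition}\label{prop.Perfd}
Let $B$ be a perfectoid ring.
\begin{enumerate}
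\item There is a $p$-completely faithfully flat map $B\to B'$ with $B'$ perfectoid and absolutely integrally closed \cite[Theorem 7.14]{BS}. We call it an \emph{Andr\'e cover}.
\item The completion of $B$ along a finitely generated ideal containing $p$ is perfectoid. So is a $p$-completed tensor product of perfectoid $B$-algebras \cite[Proposition 2.1.11]{CS}.
\item $B$ is absolutely weakly normal \cite[Lemma 4.28]{BMP}. Hence a ring map $T\to B$ extends along any $T\to T'$ inducing a universal homeomorphism of spectra \cite[Tag 0EUK]{Stacks}.
\item If $g^i\in h^jB$ with $0<i<j$, then $g\in hB$ \cite[Lemma 2.5]{CFM}.
\item If $B_0$ is a flat $\cO$-algebra and Frobenius $B_0/\varpi\to B_0/p$ is bijective, then the $p$-adic completion of $B_0$ is perfectoid \cite[Lemma 3.10]{BMS}.
\end{enumerate}
\end{proposition}

\subsection{Non-pure ideals and thresholds}
Let $E$ be the injective hull of $R/\m$ and $\eta\in E$ a socle generator. For an $R$-algebra $B$, the \emph{non-pure ideal} $\np(B)$ consists of the $b$ for which $R\to B$, $1\mapsto b$, is not pure. By \cite[\S2.3]{CFM} and Matlis duality,
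\[
\np(B)=\Ann_B(\eta\otimes1\in E\otimes_RB)=\{b\mid\phi(b)\in\m\text{ for all }\phi\in\Hom_R(B,R)\}.
\]
Suppose $B$ is perfectoid and the generators of $\fa=(f_1,\dots,f_s)\subseteq\m$ have compatible $p$-power roots in $B$. Then $\ppt(\fa;B)$ is the supremum of the rational $t\ge0$ for which the integral closure $\overline{(\fa B)^t}$ is not contained in $\np(B)$.

\begin{proposition}[{\cite[\S\S7.1--7.2]{CFM}}]\label{prop.Thresholds}
In this situation:
\begin{enumerate}
\item $\ppt(\fa;B)=\sup\{|\alpha| : \alpha\in\Z[1/p]^s_{\ge0},\ f^\alpha\notin\np(B)\}=\sup_{0\ne\alpha\in\Z^s_{\ge0}}|\alpha|\ppt(f^\alpha;B)$.
\item For a map $B\to B'$ of perfectoid $R$-algebras, $\ppt(\fa;B')\le\ppt(\fa;B)$. Equality holds if $E\otimes_RB\to E\otimes_RB'$ is injective, for instance if the map is faithfully flat modulo every power of $\m$.
\item If $R$ is perfectoid pure, some absolutely integrally closed perfectoid $R$-algebra $C$ satisfies $\ppt(\fa;C)=\ppt(\fa)$ for all $\fa$.
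\end{enumerate}
\end{proposition}

\begin{remark}\label{rem.Upper}
If $h\in\np(B)$ and $h^N$ is a unit multiple of $f$, then $\ppt(f;B)\le1/N$. Indeed, $f^\alpha\in hB$ for $\alpha>1/N$ by Proposition~\ref{prop.Perfd}(d).
\end{remark}

The proof of the next lemma is the argument given in \cite[\S7.2]{CFM} for regular rings. All thresholds in it are taken over $R$.

\begin{lemma}\label{lem.RegularCover}
Suppose $R\subseteq A\subseteq R^+$ with $A=W\ps{x_1,\dots,x_n}$ finite over $R$. Let $C$ be a perfectoid $A$-algebra for which $\ppt(\fa;C)$ is defined. Then $\ppt(\fa;C)\le\ppt(\fa;B)$ for every perfectoid BCM $R^+$-algebra $B$.
\end{lemma}

\begin{proof}
Replace $C$ by an Andr\'e cover. Let $A_\infty$ be the $p$-completed union of the regular rings $A_e=A[p^{1/p^e},x_1^{1/p^e},\dots,x_n^{1/p^e}]$. It is perfectoid, and it maps to both $B$ and $C$. Since $B$ is BCM over each $A_e$, the map $A_\infty\to B$ is faithfully flat modulo every power of $\m$. Therefore $\ppt(\fa;C)=\ppt(\fa;C\widehat\otimes_{A_\infty}B)\le\ppt(\fa;B)$.
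\end{proof}

\subsection{Toric rings}

\begin{setting}\label{set.Toric}
Let $M$ be a lattice, $\sigma$ a full-dimensional strictly convex rational polyhedral cone in the dual space, and $P=\sigma^\vee\cap M$. By a \emph{ray} of $\sigma$ we mean its primitive generator. We assume $P$ is Gorenstein: some $\omega\in P$ has $\langle\rho,\omega\rangle=1$ for all rays $\rho$. Then $\omega+P$ is the set of interior points of $P$, and we write $\partial P$ for its complement.

Put $R=W\ps P$, with monomials $x^m$, and write $f(0)$ for the constant term of $f$. Since $R/p=k\ps P$ is Gorenstein and $F$-rational, $R$ is pure in every BCM algebra \cite[\S3]{MS}. For a $W[P]$-algebra, ``$\m$-adic'' refers to the ideal generated by $p$ and the $x^m$ with $m\ne0$.
\end{setting}

\begin{lemma}\label{lem.Monomial}
In Setting~\ref{set.Toric}, let $C$ be an $R$-algebra and $\alpha,\beta\in C$ with $\alpha\beta=p$. Let $q\ge1$ and let $s\colon W[\frac1qP]\to C/\alpha C$ be $W[P]$-linear. Suppose $\nu\in\frac1qP$ has $\langle\rho,\nu\rangle\ge1$ for some ray $\rho$. If $b\in C$ lifts $s(x^\nu)$, then $\beta b\in\np(C)$.
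\end{lemma}

\begin{proof}
Let $\phi\in\Hom_R(C,R)$. The rule $c\mapsto\phi(\beta c)$ induces a map $C/\alpha C\to R/p$. Composing with $s$ gives a $W[P]$-linear map $\theta\colon W[\frac1qP]\to k\ps P$. Choose $m\in P$ that pairs to $0$ with $\rho$ and positively with the other rays. Then $m+\nu-\omega\in\frac1qP$, so $x^m\theta(x^\nu)\in x^\omega k\ps P$. As $x^m\notin x^\omega k\ps P$, the element $\theta(x^\nu)$ is not a unit. Thus $\phi(\beta b)\in\m$.
\end{proof}

\section{Perfectoid pure pairs past the plus-pure threshold}

In this section we work in Setting~\ref{set.Toric} and construct elements whose two thresholds differ.

\subsection{A lower bound from the vertex}
The following criterion turns a splitting that is computed at the vertex into room to raise the exponent.

\begin{proposition}\label{prop.Lower}
Let $B_0$ be an $\cO[P]$-algebra whose $p$-adic completion is perfectoid. Let $B$ be its $\m$-adic completion and $B\to B'$ an Andr\'e cover. Suppose we are given an $\cO$-algebra map $\ev\colon B_0\to\cO$ killing $x^m$ for $m\ne0$, an $\cO[P]$-linear map $\Phi\colon B_0\to\cO[P]$, and elements $\xi\in B_0$ and $c\in\cO\setminus p\cO$ such that
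\[
\Phi(b\xi)(0)\equiv c\ev(b)\pmod p\qquad\text{for all }b\in B_0 .
\]
Let $f\in\m$ with $f(0)\ne0$. If some $h\in B'$ satisfies $h\equiv\xi\bmod\np(B')$ and $h^N$ is a unit multiple of $f$, then
\[
\ppt(f)\ge\frac1N+\frac{1-v(c)}{v(f(0))}.
\]
\end{proposition}

\begin{proof}
The map $\ev$ extends to $B$ by continuity, and $\ev(f)=f(0)$. Put $K=(\np(B):\xi)=\Ann_B(\eta\otimes\xi)$. This ideal contains $p$.

We claim that $c\ev(K)\subseteq p\cO$. Let $b\in B$ with $c\ev(b)\notin p\cO$. The map $W\to\cO$, $1\mapsto c\ev(b)$, is pure, so it has a $W$-linear retraction $\ell$. Applying $\ell$ to the coefficients of $\Phi$ and completing gives $\phi\in\Hom_R(B,R)$. The congruence $\phi(b'\xi)\equiv\ell(c\ev(b'))\bmod\m$ holds for $b'\in B_0$, and hence for $b'\in B$. So $\phi(b\xi)$ is a unit and $b\notin K$.

Now let $j,l>0$ be integers with $j\,v(f(0))<l(1-v(c))$, and choose $Y\in B'$ with $Y^l=f^j$. Suppose $hY\in\np(B')$. Then $\xi Y\in\np(B')$. Tensoring with $B'$ is exact on $p$-power torsion $B$-modules, so $Y\in\Ann_{B'}(\eta\otimes\xi)=KB'$. Since $p^l\in K^l$, faithful flatness modulo $p^l$ gives $f^j\in K^lB'\cap B=K^l$. Applying $\ev$ yields $j\,v(f(0))\ge l(1-v(c))$, a contradiction. Hence $hY\notin\np(B')$, and $\ppt(f;B')\ge1/N+j/l$.
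\end{proof}

\subsection{Gluing along the toric boundary}

\begin{theorem}\label{thm.Gap}
Let $\psi\colon\partial P\to\Z$ be additive on each facet of $P$, and let $q\ge3$ be a power of $p$. Suppose that nonzero $m_1,\dots,m_r\in\partial P$ and positive integers $a_1,\dots,a_r$ satisfy
\[
\sum_ia_im_i=q\omega\qquad\text{and}\qquad p\nmid\sum_ia_i\psi(m_i).
\]
Put $N=q(p-1)$ and $f=p^{N-2p}\prod_i(x^{m_i}+p^2)^{(p-1)a_i}$. Then
\[
\ppt^+(f)\le\frac1N<\frac1N\Big(1+\frac p{v(f(0))}\Big)\le\ppt(f).
\]
\end{theorem}

We fix some notation for the proof. Choose an isomorphism $\mathbf e\colon\Z[1/p]/\Z\to\mu_{p^\infty}(\cO)$ and set
\[
\zeta=\mathbf e\Big(\frac1q\sum_ia_i\psi(m_i)\Big),\qquad\lambda=\zeta-1 .
\]
By hypothesis $\zeta$ is a primitive $q$-th root of unity, so $v(\lambda)=p/N$. As $q\ge3$, we have $N\ge2p$. Thus $p/\lambda^2$ and $p^2/\lambda^q$ both lie in $W[\zeta]$.

We first expand a root of $f$ in powers of $\lambda$. The substitution we use is the one that deforms Kummer theory to Artin--Schreier theory \cite{SOS}; compare \cite{BJP} for approximate $p$-th roots in the study of plus-pure thresholds.

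\begin{lemma}\label{lem.Expand}
Let $C$ be an absolutely integrally closed $R\otimes_WW[\zeta]$-algebra, and let $X_i\in C$ satisfy $X_i^q=x^{m_i}$. Write $X^a=\prod_iX_i^{a_i}$, and write $X^{a-e_i}$ for the same product with $a_i$ lowered by one. There are $h,y_1,\dots,y_r\in C$ such that $h^N$ is a unit multiple of $f$ and
\begin{equation}\label{eq.Expand}
h\equiv\frac p{\lambda^2}X^a+\sum_ia_iy_i\,\frac p\lambda X^{a-e_i}\pmod{pC}.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
(X_i+\lambda y)^q-X_i^q=\lambda^q\prod_{j=0}^{q-1}\Big(y+\frac{1-\zeta^j}\lambda X_i\Big).
\]
The product is monic in $y$, so it takes the value $p^2/\lambda^q$ at some $y_i\in C$. Then $(X_i+\lambda y_i)^q=x^{m_i}+p^2$. The element $h=(p/\lambda^2)\prod_i(X_i+\lambda y_i)^{a_i}$ satisfies \eqref{eq.Expand}. Its $N$-th power is a unit multiple of $f$, because $Nv(p/\lambda^2)=N-2p$.
\end{proof}

\begin{construction}\label{con.Double}
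Let $P_\infty=\sigma^\vee\cap M[1/p]$ and $S=\cO[P_\infty]$. Let $\overline S$ be the quotient of $S$ by the interior monomials. Extend $\psi$ by homogeneity to the boundary of $P_\infty$. Put $\chi(m)=\mathbf e(\psi(m))$ for boundary points $m$, and $\chi(m)=1$ for interior points.

Two boundary points either share a facet or have interior sum. Hence $x^m\mapsto\chi(m)x^m$ is an $\cO$-algebra automorphism $\tau$ of $\overline S$. Define
\[
B_0=\{(b_1,b_2)\in S\times S\mid\overline{b_2}=\tau(\overline{b_1})\}.
\]
Since $\chi=1$ on $P$, the diagonal makes $B_0$ an $\cO[P]$-algebra.

The sequence $0\to B_0\to S\times S\to\overline S\to0$ consists of flat $\cO$-modules, so it stays exact modulo $\varpi$ and modulo $p$. Frobenius maps the first reduction to the second, and is bijective on the last two terms. By Proposition~\ref{prop.Perfd}(e), the $p$-adic completion of $B_0$ is perfectoid.
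\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm.Gap}]
Put $\nu_i=\omega-m_i/q$, which lies in $\frac1qP$ because $a_i\ge1$. Some ray $\rho$ vanishes on the boundary point $m_i$, and then $\langle\rho,\nu_i\rangle=1$. So Lemma~\ref{lem.Monomial} applies to $\nu_i$.

\emph{The upper bound.} Embed $W[\zeta]$ and $W[\frac1qP]$ in $R^+$, and apply Lemma~\ref{lem.Expand} with $X_i=x^{m_i/q}$. Here $X^a=x^\omega\in\m$. Also $X^{a-e_i}=x^{\nu_i}\in\np(\widehat{R^+})$, by Lemma~\ref{lem.Monomial} with $\beta=1$. Thus $h\in\np(\widehat{R^+})$, and Remark~\ref{rem.Upper} gives $\ppt^+(f)\le1/N$.

\emph{The lower bound.} Take $B_0$ from Construction~\ref{con.Double}, and $B\to B'$ as in Proposition~\ref{prop.Lower}. For $m\in\frac1qP$ put $s(x^m)=(x^m,\chi(m)x^m)\in B_0$. The difference $s(x^m)s(x^{m'})-s(x^{m+m'})$ is zero if $m+m'$ is on the boundary. Otherwise it equals $(\zeta'-1)(0,x^{m+m'})$ with $\zeta'\in\mu_q$, which lies in $\lambda B_0$. So $s$ defines a $W[P]$-algebra map $W[\frac1qP]\to B_0/\lambda B_0$.

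Apply Lemma~\ref{lem.Expand} in $B'$ with $X_i=s(x^{m_i/q})$. The element $X^{a-e_i}$ is congruent to $s(x^{\nu_i})$ modulo $\lambda$. So Lemma~\ref{lem.Monomial} with $\alpha=\lambda$ gives $(p/\lambda)X^{a-e_i}\in\np(B')$. By \eqref{eq.Expand},
\[
h\equiv\xi\bmod\np(B'),\qquad\text{where}\quad\xi=\frac p{\lambda^2}X^a=\frac p{\lambda^2}\,(x^\omega,\zeta x^\omega).
\]

Let $\pi\colon S\to\cO[P]$ discard the monomials whose exponent is not in $M$. For $(b_1,b_2)\in B_0$, the elements $\pi(b_1)$ and $\pi(b_2)$ have the same boundary terms. Therefore
\[
\Phi(b_1,b_2)=x^{-\omega}\big(\pi(b_2)-\pi(b_1)\big)
\]
is an $\cO[P]$-linear map $B_0\to\cO[P]$. Let $\ev(b_1,b_2)$ be the common constant term of $b_1$ and $b_2$. For $b=(b_1,b_2)$ we find
\[
\Phi(b\xi)=\frac p{\lambda^2}\big(\zeta\pi(b_2)-\pi(b_1)\big),\qquad\Phi(b\xi)(0)=\frac p\lambda\ev(b).
\]
Proposition~\ref{prop.Lower} applies with $c=p/\lambda$, and $1-v(c)=p/N$.
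\end{proof}

\subsection{Examples}

\begin{example}\label{ex.Toric}
Let $q\ge3$ be a power of $p$.
\begin{enumerate}
\item Let $R=W\ps{x,y,z,w}/(xy-zw)$. The point $\omega$ corresponds to $xy$, and the facets are freely generated by $\{x,z\}$, $\{z,y\}$, $\{y,w\}$ and $\{w,x\}$. Let $\psi$ be the exponent of $x$ in a boundary monomial. Theorem~\ref{thm.Gap} applies to the monomials $x,y,z,w$ with $a=(1,1,q-1,q-1)$. For $q=p$ we get $v(f(0))=p(5p-7)$, which gives the bounds in the introduction.
\item Let $R=W\ps{u,v,w}/(uv-w^q)$. The point $\omega$ corresponds to $w$. Put $\psi(u^i)=i$ and $\psi(v^i)=0$. The theorem applies to $u,v$ with $a=(1,1)$. This proves Theorem~\ref{B}(b).
\end{enumerate}
\end{example}

\begin{corollary}\label{cor.NonQFactorial}
Suppose that $\sigma$ has dimension three and is not simplicial, and that its proper faces are smooth. Then $\ppt^+(f)<\ppt(f)$ for some $f\in W\ps P$.
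\end{corollary}

\begin{proof}
Choose nonzero $m_1,\dots,m_r\in\partial P$ that include generators of every facet. Two adjacent rays $\rho,\rho'$ of $\sigma$ are part of a lattice basis, so $M=(M\cap\rho^\perp)+(M\cap\rho'^\perp)$. Hence the map $\Z^r\to M$ given by the $m_i$ is onto. Let $K$ be its kernel, and split $\Z^r=K\oplus M$.

The cone $\sigma^\vee$ has at least four extremal rays, and each facet contains two of them. So there is a function $\psi\colon\partial P\to\Z$, additive on facets, that is nonzero on exactly one extremal ray. The other extremal rays span $M_\Q$, so $\psi$ is not the restriction of a linear function. Thus the induced map $\psi\colon\Z^r\to\Z$ is nonzero on $K$. Subtract a linear function so that $\psi$ vanishes on the summand $M$, and divide by a generator of $\psi(K)$. The new $\psi$ is still integer-valued on $\partial P$, and $\psi(\kappa)=1$ for some $\kappa\in K$.

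Since $\omega$ is interior, the equation $\sum t_im_i=\omega$ has a solution in positive reals. It also has an integer solution, so by density it has a solution $t\in\Z[1/p]^r_{>0}$. For a large power $q$ of $p$, the vector $a=qt+\kappa$ has positive integer entries, $\sum a_im_i=q\omega$, and $\psi(a)\equiv1\bmod p$. Now apply Theorem~\ref{thm.Gap}.
\end{proof}

\begin{remark}
The thresholds also differ for $\m$-primary ideals. By subadditivity \cite[\S7.1]{CFM}, $\ppt^+((f)+\m^j)\le\ppt^+(f)+\ppt^+(\m)/j$, while $\ppt((f)+\m^j)\ge\ppt(f)$.
\end{remark}

\section{Cyclic quotient singularities}

\begin{setting}\label{set.Cyclic}
Let $n\ge2$, and let $w_1,\dots,w_n$ be units of $\Z/r$ with sum zero. Let $P=\{m\in\Z^n_{\ge0}\mid\sum w_im_i=0\text{ in }\Z/r\}$. Put $A=W\ps{x_1,\dots,x_n}$ and $R=W\ps P=A^{\mu_r}$, and fix an embedding $A\subseteq R^+$. This is a case of Setting~\ref{set.Toric}: the rays are the coordinate functions, and $\omega=(1,\dots,1)$.
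\end{setting}

A toric singularity is $\Q$-factorial exactly when its cone is simplicial. An isolated simplicial one is the quotient by a finite abelian group acting freely off the origin, and such a group is cyclic. So every isolated $\Q$-factorial Gorenstein toric singularity has the above form, and the next theorem completes the proof of Theorem~\ref{A}.

\subsection{Odd relative dimension}

\begin{theorem}\label{thm.Odd}
In Setting~\ref{set.Cyclic}, suppose $n$ is odd. Then $\ppt(\fa;B)=\ppt^+(\fa)=\ppt(\fa)$ for every nonzero proper ideal $\fa$ and every perfectoid BCM $R^+$-algebra $B$.
\end{theorem}

By Lemma~\ref{lem.RegularCover}, it is enough to compute $\ppt(\fa)$ on an $A$-algebra. We build one explicitly.

\begin{construction}\label{con.D}
For a finite abelian group $\Lambda$, let $\cF(\Lambda)$ be the ring of functions $\Lambda\to\cO$ whose reduction modulo $\m_\cO$ is invariant under the Sylow $p$-subgroup.

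Let $\Gamma=\Gamma_1\times\dots\times\Gamma_n$ with $\Gamma_i=\mu_r(\cO)$, and let $\gamma_i\colon\Gamma\to\cO$ be the $i$-th coordinate. Let $G$ be the quotient of $\Gamma$ by $\{(z^{w_1},\dots,z^{w_n})\mid z\in\mu_r(\cO)\}$. Any $n-1$ of the $\Gamma_i$ decompose $G$ as a direct product. For $\Lambda\in\{\Gamma,G\}$ define
\[
D(\Lambda)=\bigoplus_{m\in\Z[1/p]^n_{\ge0}}\cF\big(\Lambda/\langle\Gamma_i: m_i=0\rangle\big)\,t^m .
\]
This is a subring of $\Fun(\Lambda,S)$, where $S=\cO[t_1^{1/p^\infty},\dots,t_n^{1/p^\infty}]$. The assignment $x_i\mapsto\gamma_it_i$ makes $D(\Gamma)$ a $W[x_1,\dots,x_n]$-algebra, and it sends $W[P]$ into the subring $D(G)$.

Frobenius $\cF(\Lambda)/\varpi\to\cF(\Lambda)/p$ is bijective for every finite abelian $\Lambda$. It is injective because a function to $\cO[1/p]$ lies in $\cF(\Lambda)$ as soon as its $p$-th power does. It is surjective because every element of $\cO$ is a $p$-th power modulo $p\varpi$ \cite[Lemma 3.9]{BMS}. Apply this degree by degree. By Proposition~\ref{prop.Perfd}(e) and (b), the $\m$-adic completions $\widehat D(G)$ and $\widehat D(\Gamma)$ are perfectoid. They are algebras over $R$ and $A$, respectively.
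\end{construction}

\begin{lemma}\label{lem.Universal}
An Andr\'e cover $C$ of $\widehat D(G)$ satisfies $\ppt(\fa;C)=\ppt(\fa)$ for all $\fa$.
\end{lemma}

\begin{proof}
Let $T=(S\otimes_WW[P])/(t_i^r-x_i^r: 1\le i\le n)$. We claim that $T\to D(G)$ induces a universal homeomorphism. It is integral, since $\Fun(G,S)$ is finite over $S$. So it suffices to show that it is bijective on points with values in an algebraically closed field $L$.

An $L$-point of $\Fun(G,S)$ is a pair $(g,s)$ with $g\in G$ and $s\colon S\to L$. Every $L$-point of $D(G)$ comes from such a pair, by integrality. So does every $L$-point of $T$: extend it to the $x_i$, and note that $x_i^r=t_i^r$ forces $x_i\in\mu_r(\cO)t_i$.

Suppose two pairs agree on $T$. They have the form $(g,s)$ and $(g',s)$. Let $G_s=G/\langle\Gamma_i: s(t_i)=0\rangle$. The characters of $G_s$ are the $\gamma^m$ with $m\in P$ and $s(t^m)\ne0$, so each of them sends $g/g'$ to $1$ in $L$. If $L$ has characteristic zero, then $g=g'$ in $G_s$. If $L$ has characteristic $p$, then $g/g'$ has $p$-power order in $G_s$, and $s$ kills $\m_\cO$. In both cases the two pairs agree on $D(G)$. This proves the claim.

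Let $C'$ be as in Proposition~\ref{prop.Thresholds}(c). Choosing roots in $C'$ gives a $W[P]$-algebra map $T\to C'$. By Proposition~\ref{prop.Perfd}(c) it extends to $D(G)$. Completing, we get a map from $\widehat D(G)$ to the $\m$-adic completion $C''$ of $C'$. Then
\[
\ppt(\fa;C)\ge\ppt\big(\fa;C\widehat\otimes_{\widehat D(G)}C''\big)=\ppt(\fa;C'')=\ppt(\fa).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem.Tate}
Let $g_i$ generate $\Gamma_i$, and put $\partial_i=g_i-1\in\Z_p[G]$. If $n$ is odd, then $\bigcap_{i\in J}(\partial_i)=\big(\prod_{i\in J}\partial_i\big)$ for every $J\subseteq\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
Let $I_i$ be the augmentation ideal of $\Z_p[\Gamma_i]$. If some $j\notin J$, the assertion follows from $\Z_p[G]=\bigotimes_{i\ne j}(\Z_p\oplus I_i)$. In particular,
\[
V:=\bigcap_{i<n}(\partial_i)=(\partial_1\cdots\partial_{n-1})=I_1\otimes\dots\otimes I_{n-1}.
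\]
It remains to show that $V\cap(\partial_n)=\partial_nV$. The norm of $\Gamma_n$ kills $V\cap(\partial_n)$, so it suffices to show that $\widehat H^{-1}(\Gamma_n,V)=0$.

The group $\Gamma_n$ projects isomorphically onto each factor of $G=\prod_{i<n}\Gamma_i$. So $V\cong I_n^{\otimes(n-1)}$ as a $\Gamma_n$-module. Dimension shifting along $0\to I_n\to\Z_p[\Gamma_n]\to\Z_p\to0$ gives $\widehat H^{-1}(\Gamma_n,V)\cong\widehat H^{-n}(\Gamma_n,\Z_p)$. This vanishes because $\Gamma_n$ is cyclic and $n$ is odd.
\end{proof}

\begin{lemma}\label{lem.Injective}
If $n$ is odd, then $E\otimes_R\widehat D(G)\to E\otimes_R\widehat D(\Gamma)$ is injective.
\end{lemma}

\begin{proof}
Since $R$ is Gorenstein, $E=H^{n+1}_\m(R)$, and so
\[
E\otimes_R\widehat D(\Lambda)=H^n_{(t_1,\dots,t_n)}(D(\Lambda))\otimes_{\Z_p}\Q_p/\Z_p .
\]
We compute with the \v Cech complex. In degree $m\in\Z[1/p]^n$, this module is zero if some $m_i>0$. Otherwise, with $J=\{i\mid m_i=0\}$, it equals
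\begin{equation}\label{eq.Cech}
\Big(\cF(\Lambda)\Big/\sum_{i\in J}\cF(\Lambda/\Gamma_i)\Big)\otimes_{\Z_p}\Q_p/\Z_p .
\end{equation}

Write $\Fun(\Lambda,\Z_p)=U(\Lambda)\oplus U'(\Lambda)$. Here $U$ consists of the functions invariant under the Sylow $p$-subgroup, and $U'$ of those vanishing on the elements of order prime to $p$. This decomposition is compatible with pullback, and $\cF=(U\otimes\cO)\oplus(U'\otimes\m_\cO)$. Both $\cO$ and $\m_\cO$ are flat over $\Z_p$. So it suffices to prove injectivity with $\Fun(-,\Z_p)$ in place of $\cF$.

After this replacement, the Pontryagin dual of \eqref{eq.Cech} is $\bigcap_{i\in J}(g_i-1)\Z_p[\Lambda]$. By Lemma~\ref{lem.Tate}, this ideal for $\Lambda=\Gamma$ surjects onto the one for $\Lambda=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.Odd}]
Let $C$ be an Andr\'e cover of $\widehat D(G)$, and put $\widetilde C=C\widehat\otimes_{\widehat D(G)}\widehat D(\Gamma)$. This is a perfectoid $A$-algebra. By Lemma~\ref{lem.Injective} and $p$-complete flatness, $E\otimes_RC\to E\otimes_R\widetilde C$ is injective. Lemmas~\ref{lem.Universal} and~\ref{lem.RegularCover} now give
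\[
\ppt(\fa)=\ppt(\fa;C)=\ppt(\fa;\widetilde C)\le\ppt(\fa;B)\le\ppt^+(\fa)\le\ppt(\fa).\qedhere
\]
\end{proof}

\subsection{The discriminant}
For $r=p$ and weights $1,\dots,p-1$, the ring $W[P]$ is also a ring of multiplicative invariants. The $p$-th power map on the corresponding torus provides another perfectoid algebra to which Proposition~\ref{prop.Lower} applies.

\begin{theorem}\label{thm.Disc}
In Setting~\ref{set.Cyclic}, let $r=p$ be odd, $n=p-1$ and $w_i=i$. Let $f$ be the discriminant of $F(T)=T^p-x_1T^{p-1}+\dots+x_{p-1}T-1$. Then $f\in R$, $\ppt^+(f)=\frac12$, and $\ppt(f)=\lct(f)=\frac12+\frac1p$.
\end{theorem}

\begin{proof}
Let $L=\Z^p/\Z(1,\dots,1)$, so that $W[L]=W[t_1,\dots,t_p]/(t_1\cdots t_p-1)$. Identify $x_i$ with the $i$-th elementary symmetric function. Then $F=\prod(T-t_i)$ and $W[L]^{\mathfrak S_p}=W[x_1,\dots,x_{p-1}]$. Let $Q\subseteq L$ be the sublattice where the total degree is divisible by $p$, so that $W[Q]^{\mathfrak S_p}=W[P]$. The element $\delta=\prod_{i<j}(t_i-t_j)$ lies in $W[Q]$, and $f=\delta^2\in W[P]$.

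The $t_i-t_j$ are pairwise non-associate primes in each of the factorial rings $W[L]$ and $k[L]$. As $p$ is odd, every alternating element of these rings is divisible by $\delta$. The same holds in $\cO[L]$ by flat base change.

\emph{Step 1: $\ppt^+(f)\le\frac12$.} Embed $W[L]$ in $R^+$ over $W[x_1,\dots,x_{p-1}]$. The element $F'(t_1)$ divides $\delta$, and it lies in $(p,x_1,\dots,x_{p-1})R^+$. Extend the inclusion $W[x_1,\dots,x_{p-1}]\subseteq R^+$ to $W[\frac1pP]$. Lemma~\ref{lem.Monomial} shows that each $x_i$ lies in $\np(\widehat{R^+})$. Hence so does $\delta$, and Remark~\ref{rem.Upper} applies.

\emph{Step 2: $\ppt^+(f)\ge\frac12$.} Let $q=p^e$. Let $\kappa$ be the $q^{-1}$-linear endomorphism of $k[L]$ that sends $t^m$ to $t^{m/q}$ if $m\in qL$ and to $0$ otherwise. It commutes with $\mathfrak S_p$. So $c\mapsto\kappa(c\delta)/\delta$ is a $q^{-1}$-linear endomorphism of $k[x_1,\dots,x_{p-1}]$, and it sends $\delta^{q-1}$ to $1$. Therefore $f^{(q-1)/2}\notin(p,x_1^q,\dots,x_{p-1}^q)A$.

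Let $B$ be a perfectoid balanced BCM $R^+$-algebra. It is faithfully flat over $A$. Taking $q$-th powers shows that $b=f^{(q-1)/2q}$ is not in $(p,x_1,\dots,x_{p-1})B$. By flatness, $A\to B$, $1\mapsto b$, is pure. Since $R\to A$ splits, $b\notin\np(B)$. Now let $q\to\infty$.

\emph{Step 3: $\ppt(f)\ge\frac12+\frac1p$.} Let $H\subseteq\mathfrak S_p$ be generated by the cycle $(1\,2\cdots p)$. It consists of even permutations and acts freely on $Q[1/p]\setminus\{0\}$. Consequently:
\begin{equation}\label{eq.Orbit}
\begin{gathered}
\text{an $H$-invariant character sends an $H$-invariant element of}\\
\text{$\cO[Q]$ or $\cO[Q[1/p]]$ to its coefficient at $0$, modulo $p$.}
\end{gathered}
\end{equation}
Let $z$ be the character $t_i\mapsto\zeta_p^i$, where $\zeta_p$ is a primitive $p$-th root of unity. Its restriction to $Q$ is $H$-invariant. It sends $F$ to $T^p-1$, so on $\cO[P]$ it is the map $g\mapsto g(0)$. In particular $f(0)=\pm p^p$.

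Put $B_0=\cO[Q[1/p]]^H$, and denote the monomials of $\cO[Q[1/p]]$ by $[m]$. Orbit sums form an $\cO$-basis of $B_0$, which Frobenius permutes modulo $p$. So the $p$-adic completion of $B_0$ is perfectoid. Make $B_0$ an algebra over $\cO[Q]^H$ by $t^m\mapsto z(m)[m]$, and let $\ev([m])=1$. Then $\ev$ restricts to $z$.

Define an $\cO[Q]^H$-linear map $\pi\colon B_0\to\cO[Q]^H$ by $\pi([m])=z(m)^{-1}t^m$ for $m\in Q$, and $\pi([m])=0$ otherwise. Set
\[
\Phi(b)=\delta^{-1}\sum_{g\in\mathfrak S_p/H}\operatorname{sgn}(g)\,g(\pi(b))\ \in\ \cO[P].
\]
Then $\Phi(b\delta)=\sum_gg(\pi(b))$, whose coefficient at $0\in Q$ is $(p-1)!$ times that of $b$. Using \eqref{eq.Orbit} twice gives $\Phi(b\delta)(0)\equiv(p-1)!\ev(b)\bmod p$. Proposition~\ref{prop.Lower} with $h=\xi=\delta$ and $N=2$ gives the bound.

\emph{Step 4: $\ppt(f)\le\lct(f)\le\frac12+\frac1p$.} The first inequality holds on any complete normal $\Q$-Gorenstein local ring \cite[Theorem D]{CFM}. For the second, consider the point of $\Spec A[1/p]$ where $F=(T-1)^p$. There $A$ is \'etale over $R$. Translate $T$ so that $F$ becomes $T^p+c_2T^{p-2}+\dots+c_p$. The $c_i$ are local coordinates at this point, and $f$ is homogeneous of degree $p(p-1)$ when $c_i$ has weight $i$. The corresponding monomial valuation gives
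\[
\lct(f)\le\frac{2+3+\dots+p}{p(p-1)}=\frac12+\frac1p.\qedhere
\]
\end{proof}

\section{Ideals with regular complement}

In this section $k$ is only assumed perfect. Let $S$ be a complete local domain of mixed characteristic, with residue field $k$ and dimension $d$. Call $g\in S$ an \emph{\'etale element} if there is a Noether--Cohen normalization $A=W\ps{x_2,\dots,x_d}\subseteq S$ such that $0\ne g\in A$ and $S[1/g]$ is \'etale over $A[1/g]$.

\begin{lemma}\label{lem.Test}
Let $N$ be a $p$-power torsion $S$-module. Suppose $\theta\in N$ vanishes in $N\otimes_SB$ for some perfectoid BCM $S^+$-algebra $B$. Let $C$ be an absolutely integrally closed perfectoid $S$-algebra. Then $(gC)_\perfd$ kills $\theta\otimes1\in N\otimes_SC$ for every \'etale element $g$.
\end{lemma}

\begin{proof}
For the ring $S^{A_\infty}_\perfd=(S\otimes_AA_\infty)_\perfd$ in place of $C$, this is \cite[Lemma 5.6]{CLM}. Choosing roots of $p$ and the $x_i$ maps that ring to $C$. The image of $(g)_\perfd$ generates $(gC)_\perfd$ up to $p$-adic closure \cite[Lemma 2.19]{CLM}, and a power of $p$ kills $\theta$.
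\end{proof}

The next statement is a case of Heitmann's work on the \'etale locus \cite{Hei}. We include a proof.

\begin{lemma}\label{lem.Etale}
Let $Q\subseteq S$ be a prime with $p\notin Q$ and $\dim S/Q=1$, such that $S_Q$ is regular. Then some \'etale element lies outside $Q$.
\end{lemma}

\begin{proof}
Let $Q=(y_1,\dots,y_s)$. Choose $x_2',\dots,x_d'\in Q$ that form a system of parameters together with $p$. Put $x_i=x_i'+\sum_ju_{ij}y_j$ with variables $u_{ij}$. The ring $T=S\ps u/(x_2,\dots,x_d)$ is finite over $W\ps u$.

We claim that $T$ is reduced at each prime $\mathfrak P$ lying over the zero ideal of $W\ps u$. Suppose some $y_j\notin\mathfrak P$. Then the claim holds because $S[1/y_j][u]/(x_2,\dots,x_d)$ is a polynomial ring over $S[1/y_j]$ and $S[u]\to S\ps u$ is a regular map. Otherwise $\mathfrak P=QT$, because $T/QT=(S/Q)\ps u$ is a domain finite over $W\ps u$. The $d-1$ generic combinations $x_i$ generate the maximal ideal of the regular local ring $S\ps u_{QS\ps u}$, so $T_{\mathfrak P}$ is a field.

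As the characteristic is zero, $T$ becomes \'etale over $W\ps u$ after inverting some $0\ne\beta\in W\ps u$. Specialize the $u_{ij}$ to elements of $pW$ at which $\beta\ne0$. Then $A=W\ps{x_2,\dots,x_d}\subseteq S$ is a Noether--Cohen normalization. It is unramified over $Q\cap A=(x_2,\dots,x_d)$, and so over $A[1/g]$ for some $g\in A\setminus Q$. A domain that is a finite unramified extension of a normal domain is \'etale over it.
\end{proof}

\begin{theorem}\label{thm.Regular}
Suppose $R$ has perfect residue field, $0\ne\fa\subseteq\m$, and $\Spec R\setminus V(\fa)$ is a regular $\Q$-scheme. If $\ppt(\fa)>0$, then $\ppt(\fa;B)=\ppt^+(\fa)=\ppt(\fa)$ for every perfectoid BCM $R^+$-algebra $B$.
\end{theorem}

\begin{proof}
Let $C$ be as in Proposition~\ref{prop.Thresholds}(c). By part (a) of that proposition, it suffices to prove $\ppt(f;C)\le\max\{0,\ppt(f;B)\}$ for every nonzero $f\in\fa$.

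Let $l$ be a prime so large that $f$ is not an $l$-th power in the fraction field. Then $S=R[Y]/(Y^l-f)$ is a complete local domain, and it maps to both $R^+$ and $C$. Let $j\ge1$ satisfy $j/l>\ppt(f;B)$. Then $\eta\otimes Y^j\in E\otimes_RS$ vanishes in $E\otimes_RB$. By Lemma~\ref{lem.Test}, the ideal $J=(\np(C):Y^j)$ contains the $p$-power roots of every \'etale element of $S$.

The ring $S[1/f]$ is a regular $\Q$-algebra, and its maximal ideals come from primes $Q$ with $\dim S/Q=1$. By Lemma~\ref{lem.Etale}, $f\in\sqrt{(g_1,\dots,g_s)}$ for some \'etale elements $g_i$. The $p$-adic closure of $(g_1^{1/p^\infty},\dots,g_s^{1/p^\infty})C$ is a radical ideal \cite[Corollary 2.4]{CFM}, and it lies in $J$ because $p\in J$. So $f^{1/p^e}Y^j\in\np(C)$ for all $e$. Proposition~\ref{prop.Perfd}(d) then gives $\ppt(f;C)\le j/l$. Such fractions $j/l$ approach $\max\{0,\ppt(f;B)\}$.
\end{proof}

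\section{Signature, adjunction and cyclic covers}

For normal Gorenstein $R$, the pair $(R,t\Div f)$ is BCM-regular if and only if $f^t\notin\np(B)$ for all perfectoid BCM $R^+$-algebras $B$. Thus it is not BCM-regular when $t>\ppt^+(f)$. It is perfectoid pure when $0<t<\ppt(f)$.

\begin{corollary}\label{cor.Consequences}
Let $R$ and $f$ be as in either part of Example~\ref{ex.Toric}. Write $R=A/(F)$ for the hypersurface presentation given there, and view $f$ as an element of $A$. Let $t$ be rational with $\ppt^+(f)<t<\ppt(f)$.
\begin{enumerate}
\item The pair $(R,t\Div f)$ is perfectoid pure, and $s^{\underline x}_\perfd(R,t\Div f)=0$.
\item The pair $(A,(1-\varepsilon)(\Div F+t\Div f))$ is BCM-regular for all rational $0<\varepsilon<1$. The ring $R$ is BCM-regular, but $(R,(1-\varepsilon)t\Div f)$ is not BCM-regular for small $\varepsilon$.
\item In Example~\ref{ex.Toric}(b), let $R\subseteq R'=W\ps{x,y}$ be the $\mu_q$-cover given by $u=x^q$, $v=y^q$, $w=xy$. Then $(R',t\Div f)$ is not perfectoid pure.
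\end{enumerate}
\end{corollary}

\begin{proof}
A log $\Q$-Gorenstein pair has positive perfectoid signature exactly when it is BCM-regular \cite[\S8.2]{CFM}. This gives (a).

By inversion of adjunction for complete intersections \cite[\S3.2]{CFM}, perfectoid purity of $(A/(F),f^t)$ implies that of $(A,Ff^t)$. Lemma~\ref{lem.RegularCover}, applied to the regular ring $A$ itself, shows that every perfectoid BCM $A^+$-algebra computes perfectoid pure thresholds over $A$. This gives the first claim of (b). The second follows from Setting~\ref{set.Toric} and the choice of $t$.

For (c), the same lemma shows that the threshold of $f$ over $R'$ is computed by $\widehat{R^+}$. Since $R\to R'$ splits, an element that is pure over $R'$ is pure over $R$. So that threshold is at most $\ppt^+(f)$, which is less than $t$.
\end{proof}

Our methods leave two natural cases open.

\begin{question}
In Setting~\ref{set.Cyclic}, do the thresholds differ for some ideal whenever $n$ is even and $p$ divides $r$? If $R$ is BCM-regular and $R[1/p]$ is regular, do they agree for all ideals, and not only for those contained in $\sqrt{pR}$?
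\end{question}

\begin{thebibliography}{CFM+26}

\bibitem[BJP+25]{BJP} M.~Benozzo, V.~Jagathese, V.~Pandey, P.~Ram\'irez-Moreno, K.~Schwede, P.~Sridhar, \emph{Bounds on the plus-pure thresholds of some hypersurfaces in (ramified) regular rings}, preprint, 2025.

\bibitem[BMP+24]{BMP} B.~Bhatt, L.~Ma, Z.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron, J.~Witaszek, \emph{Perfectoid pure singularities}, arXiv:2409.17965.

\bibitem[BMS18]{BMS} B.~Bhatt, M.~Morrow, P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018).

\bibitem[BS22]{BS} B.~Bhatt, P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022).

\bibitem[BST12]{BST} M.~Blickle, K.~Schwede, K.~Tucker, \emph{$F$-signature of pairs and the asymptotic behavior of Frobenius splittings}, Adv. Math. \textbf{231} (2012).

\bibitem[CFM+26]{CFM} H.~Cai, A.~Fayolle, L.~Ma, K.~Schwede, I.~Smirnov, K.~Tucker, J.~Waldron, \emph{Perfectoid pure and signature pairs}, arXiv:2610.22059.

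\bibitem[CLM+]{CLM} H.~Cai, S.~Lee, L.~Ma, K.~Schwede, K.~Tucker, \emph{Perfectoid signature, perfectoid Hilbert--Kunz multiplicity, and an application to local fundamental groups}, arXiv:2209.04046; numbering as cited in \cite{CFM}.

\bibitem[CPQ+25]{CPQ} H.~Cai, S.~Pande, E.~Quinlan-Gallego, K.~Schwede, K.~Tucker, \emph{Plus-pure thresholds of some cusp-like singularities in mixed characteristic}, preprint, 2025.

\bibitem[\v CS24]{CS} K.~\v Cesnavi\v cius, P.~Scholze, \emph{Purity for flat cohomology}, Ann. of Math. \textbf{199} (2024).

\bibitem[Hei21]{Hei} R.~Heitmann, \emph{The \'etale locus in complete local rings}, Contemp. Math. \textbf{773} (2021).

\bibitem[IWY26]{IWY} R.~Ishizuka, J.~Waldron, S.~Yoshikawa, \emph{Birational descent of perfectoid purity}, arXiv:2612.10164.

\bibitem[MS21]{MS} L.~Ma, K.~Schwede, \emph{Singularities in mixed characteristic via perfectoid big Cohen--Macaulay algebras}, Duke Math. J. \textbf{170} (2021).

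\bibitem[SOS89]{SOS} T.~Sekiguchi, F.~Oort, N.~Suwa, \emph{On the deformation of Artin--Schreier to Kummer}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989).

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[TW04]{TW} S.~Takagi, K.-i.~Watanabe, \emph{On $F$-pure thresholds}, J. Algebra \textbf{282} (2004).

\bibitem[TY26]{TY} T.~Takamatsu, S.~Yoshikawa, \emph{Perfectoid pure thresholds of lifts of rational double points}, arXiv:2603.24926.

\bibitem[Yam26]{Yam} T.~Yamaguchi, \emph{BCM-regularity of diagonal hypersurfaces and plus-pure thresholds in mixed characteristic}, arXiv:2605.22419.

\bibitem[Yos25]{Yos} S.~Yoshikawa, \emph{Computation method for perfectoid purity and perfectoid BCM-regularity}, arXiv:2502.06108.

\end{thebibliography}

\end{document}
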